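\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,shuffle,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\bl}{\bm\ell}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\lvol}{\bm\ell^{\mathrm{VOL}}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\ew}{\varnothing}
\newcommand{\sig}{\widehat{\mathbb W}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\sh}{^{\shuffle}}
\newcommand{\CT}{\mathcal C_T}

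\title{Which path-dependent processes are signature series?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which scalar stochastic Volterra equations with analytic kernel are solved by a convergent linear series in the signature of their time-augmented driving Brownian motion. If the kernel is not an exponential, the coefficients must be affine. A diffusion must be an entire function of a linear one. New examples appear when the series may use another Brownian motion, and we classify them among polynomial Volterra processes: the square-root process is such a series exactly when its ratio $4\kappa\theta/\eta^2$ is a positive integer. The proofs rest on a general theory of almost surely convergent signature series, in which uniqueness of the coefficients, Cauchy estimates and It\^o's formula near time zero follow from convergence alone. We also show that the divergent series of nonlinear analytic equations can be summed to the solution by a universal method.
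\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60L10, 60L70, 60H20, 40G10
\item[Keywords:] Path signatures, Volterra processes, stochastic Taylor series, Heston model, summability.
\end{description}

\section{Introduction}

We ask when the solution of a stochastic Volterra equation
\begin{equation}\label{eq:sve}
X_t=x_0+\int_0^tK(t-s)\,b(X_s)\,\dd s+\int_0^tK(t-s)\,\sigma(X_s)\,\dd W_s
\end{equation}
is a \emph{signature series} on an interval $[0,T]$, that is,
\begin{equation}\label{eq:rep}
X_t=\br{\bl}{\sig_t}=\sum_{n\ge0}\br{\bl_n}{\sig_t}.
\end{equation}
Here $\sig$ is the Stratonovich signature of $(t,W_t)$, and $\bl_n$ is the $n$-th level of a deterministic tensor series $\bl$ that does not depend on time.

Abi Jaber, G\'erard and Huang \cite{AGH} proved \eqref{eq:rep} for affine $b$ and $\sigma$. They compute $\bl$ from an algebraic equation and then establish convergence. The algebraic equation can be solved for any analytic $b$ and $\sigma$. What has been missing is a way to decide whether its solution, or any other $\bl$, gives a convergent series.

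We answer three forms of this question. In the first two, $X$ is scalar and $K$ is analytic with $K(0)\ne0$.
\begin{itemize}
\item \textbf{The driving Brownian motion.} Let $b,\sigma$ be continuous with $\sigma(x_0)\neq0$. If $K$ is not an exponential, \eqref{eq:rep} forces $b$ and $\sigma$ to be affine near $x_0$, however small $T$ is (Theorem~\ref{thm:memory}). If $K$ is an exponential, \eqref{eq:rep} holds if and only if $X$ is an entire function of a linear diffusion (Theorem~\ref{thm:markov}).
\item \textbf{Any Brownian motion.} Let the series use a Brownian motion of any dimension, in whose filtration $X$ solves \eqref{eq:sve}. We find all the polynomial Volterra processes that can be obtained in this way. Besides the linear ones, they are diffusions whose boundary points have integer Bessel dimension (Theorem~\ref{thm:weak}).
\item \textbf{Summation.} For analytic systems of any dimension, the formal series still determines the solution. Under a non-explosion condition, it suffices to divide the $n$-th term by $\Gamma(1+\delta n)$ and let $\delta\downarrow0$. A variant covers singular kernels (Theorem~\ref{thm:sum}).
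\end{itemize}

The three answers can be compared on the variance process of the Heston model,
\begin{equation}\label{eq:cir}
\dd V_t=\kappa(\theta-V_t)\,\dd t+\eta\sqrt{V_t}\,\dd W_t,\qquad V_0,\kappa,\theta,\eta>0 .
\end{equation}
It is never a signature series of $W$. It is a signature series of some other Brownian motion if and only if $4\kappa\theta/\eta^2$ is an integer. Under the Feller condition, it is almost surely the Mittag-Leffler sum of its formal series, on every bounded time interval.

\medskip\noindent\textbf{The method.} A signature series may converge almost surely and have no moments, so moment estimates cannot give necessary conditions. We proceed in three steps.
\begin{enumerate}[label=\arabic*.]
\item Brownian scaling turns each term of \eqref{eq:rep} into a polynomial in $\sqrt t$. The Remez inequality, applied after a stopping time, then upgrades pointwise convergence to uniform convergence. This gives It\^o's formula and the uniqueness of $\bl$ (Theorem~\ref{thm:abel}).
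\item The same inequality along Cameron--Martin lines gives Cauchy estimates (Theorem~\ref{thm:cauchy}). The series can therefore be evaluated on deterministic complex paths, whose noise components may be arbitrarily long.
\item We choose paths that would drive a nonlinear equation into a singularity. Memory helps here: a large value stored in the past acts later as a large drift.
\end{enumerate}

\noindent\textbf{Motivation.} Signature volatility models \cite{AG} treat many models by one set of pricing and hedging methods, provided the volatility has the form \eqref{eq:rep}. It is thus important to know which models do. The formal expansion of \eqref{eq:cir} is derived and tested numerically in \cite{AG}, where its convergence is left open. Example~\ref{ex:cir} settles that question.

\medskip\noindent\textbf{Related literature on convergence of signature expansions.} Stochastic Taylor series of analytic diffusions converge up to a positive stopping time, by Azencott \cite{Az} and Ben Arous \cite{BA}. Section~\ref{sec:proofsum} uses the idea, which goes back to those works, of multiplying the driver by a complex parameter. Growth conditions on $\bl$ that are sufficient for convergence on deterministic intervals are given in \cite{BA,AGH,ABPR}. Infinite series also underlie the transform formulas of \cite{CST,AAS}. Functional Taylor expansions are studied in \cite{DT,CK}, and finite-order expansions of nonlinear Volterra equations in \cite{CHPP}. Linear independence of finitely many signature coordinates is treated in \cite{BJA}. In contrast with these works, we start from convergence and deduce its consequences.

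Deducing uniform bounds from convergence on a large set is classical for power series in several variables, see Lelong \cite{Le}. The Hessian computation in Section~\ref{sec:proofweak} is modelled on the theory of isoparametric functions \cite{Wa}. The constructions of square-root and Jacobi processes of integer dimension are classical too; our contribution is that no other parameters can occur. We do not classify systems of equations.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:prel} fixes notation. Section~\ref{sec:series} develops the theory of convergent series. Section~\ref{sec:main} states the results on Volterra equations, which are proved in Sections~\ref{sec:proofstrong}--\ref{sec:proofsum}.

\section{Preliminaries}\label{sec:prel}

\subsection{Words and signatures}

We use the conventions of \cite{AGH}. Let $W=(W^2,\dots,W^d)$ be a Brownian motion and $\sig$ the signature of $(t,W_t)$, so that the letter $\w1$ stands for time. If a word $\w v$ has $m$ letters $\w1$ and $k$ other letters, its \emph{length} is $n=m+k$ and its \emph{weight} is $\|\w v\|=2m+k$.

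For $\bl=\sum_{\w v}\bl^{\w v}\w v$, we write $\bl_n$ for the part of length $n$ and $\bl_{m,k}$ for the part with given $m$ and $k$. Juxtaposition denotes concatenation, $\ew$ is the empty word and $\shuffle$ is the shuffle product. The projections are $\bl|_{\w u}=\sum_{\w v}\bl^{\w{vu}}\w v$. For each letter $\w i$, the map $\bl\mapsto\bl|_{\w i}$ is a derivation of $\shuffle$, and $(\bl|_{\w u})|_{\w i}=\bl|_{\w{iu}}$.

For finite $\bl$ and $\bphi$ we have $\br{\bl}{\sig_t}\br{\bphi}{\sig_t}=\br{\bl\shuffle\bphi}{\sig_t}$ and
\begin{equation}\label{eq:ito}
\dd\br{\bl}{\sig_t}=\Big\langle\bl|_{\w1}+\tfrac12\sum_{i\ge2}\bl|_{\w{ii}},\sig_t\Big\rangle\dd t+\sum_{i\ge2}\br{\bl|_{\w i}}{\sig_t}\,\dd W^i_t .
\end{equation}
By Brownian scaling and symmetry, for every real $s\ne0$,
\begin{equation}\label{eq:scaling}
\big(\sig^{\w v}_{s^2u}\big)_{\w v,\,u\ge0}\quad\text{has the same law as}\quad\big(s^{\|\w v\|}\sig^{\w v}_{u}\big)_{\w v,\,u\ge0}.
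\end{equation}
The signature of a continuous path $\gamma$ of bounded variation in $\C^d$ is denoted by $S(\gamma)$.

\subsection{The nonlinear algebraic equation}

Consider the following system in $\R^N$, with a scalar kernel:
\begin{equation}\label{eq:system}
X_t=x_0+\int_0^tK(t-s)\Big(b(X_s)\,\dd s+\sum_{i\ge2}\sigma_i(X_s)\,\dd W^i_s\Big).
\end{equation}
Suppose that $K$ is analytic at $0$ and that $b,\sigma_i$ are analytic at $x_0$. Set
\[
\w K=\sum_{j\ge0}K^{(j)}(0)\,\w1^{\otimes j},\qquad \tilde b=b-\tfrac12K(0)\sum_{i\ge2}D\sigma_i\,\sigma_i .
\]
If $g$ is analytic at $x_0=\bl^{\ew}$, let $g\sh(\bl)$ be its Taylor series evaluated at $\bl$ in the shuffle algebra. For finite $\bphi$, repeated integration gives
\begin{equation}\label{eq:conv}
\br{\bphi\,\w i\,\w1^{\otimes j}}{\sig_t}=\int_0^t\frac{(t-s)^j}{j!}\br{\bphi}{\sig_s}\circ\dd W^i_s,\qquad W^1_s:=s.
\end{equation}
The algebraic form of \eqref{eq:system} is therefore
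\begin{equation}\label{eq:alg}
\bl=x_0\ew+\Big(\tilde b\sh(\bl)\,\w1+\sum_{i\ge2}\sigma_i\sh(\bl)\,\w i\Big)\w K .
\end{equation}
Level $n$ of the right-hand side involves only lower levels of $\bl$. Hence \eqref{eq:alg} has a unique solution $\lvol$. For affine coefficients it is the series of \cite[Theorem 4.2]{AGH}.

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:remez}
Let $p(s)=\sum_{j\le N}p_js^j$ be a real polynomial. If $|p|\le L$ on a subset of $[0,a]$ of measure at least $a/2$, then $|p_j|\,a^j\le56^NL$ for all $j$.
\end{lemma}

\begin{proof}
The Remez inequality \cite[Section 5.1]{BE} gives $|p|\le8^NL$ on $[0,a]$. Bernstein's bound for the growth of a polynomial off an interval then gives $|p|\le 7^N8^NL$ on the circle $|z|=a$. Apply Cauchy's formula.
\end{proof}

\begin{lemma}\label{lem:indep}
For each $j\geq0$ there is $\pi_j>0$ such that, for all real numbers $c_{\w u}$,
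\[
\P\Big(\Big|\sum_{\|\w u\|=j}c_{\w u}\sig_1^{\w u}\Big|\ge\pi_j\max_{\w u}|c_{\w u}|\Big)\ge\pi_j .
\]
In particular, the variables $\sig_1^{\w u}$ of a given weight are linearly independent.
\end{lemma}

\begin{proof}
We first prove linear independence, by induction on $j$. Let $\bphi$ have weight $j\ge1$ and $\br{\bphi}{\sig_1}=0$ a.s. By \eqref{eq:scaling}, the process $\br{\bphi}{\sig}$ vanishes. Its martingale part in \eqref{eq:ito} and the induction hypothesis give $\bphi|_{\w i}=0$ for $i\ge2$. Its drift then gives $\bphi|_{\w1}=0$, so $\bphi=0$. Thus the $L^2$ and $L^4$ norms of the sum are both equivalent to $\max|c_{\w u}|$, and the Paley--Zygmund inequality applies.
\end{proof}

\section{Convergent signature series}\label{sec:series}

Let $\CT$ be the set of all $\bl$ such that, for almost every $t\in[0,T]$, the series $\sum_n\br{\bl_n}{\sig_t}$ converges almost surely. It contains the admissible class $\mathcal A$ of \cite{AGH}, which requires absolute convergence. We call $X$ a \emph{signature series on $[0,T]$} if there is $\bl\in\CT$ such that \eqref{eq:rep} holds a.s.\ for almost every $t\le T$.

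\subsection{Uniform convergence, It\^o's formula and uniqueness}

\begin{theorem}\label{thm:abel}
There is a universal constant $c>0$ such that every $\bl\in\CT$ has the following properties.
\begin{enumerate}
\item For every word $\w u$, almost surely,
\[
\limsup_{m+k\to\infty}\ \sup_{t\le cT}\big|\br{\bl_{m,k}|_{\w u}}{\sig_t}\big|^{1/(m+k)}\le\tfrac12 .
\]
\item The processes $X^{\w u}=\br{\bl|_{\w u}}{\sig}$ are continuous semimartingales on $[0,cT]$, and
\[
\dd X^{\w u}_t=\Big(X^{\w{1u}}_t+\tfrac12\sum_{i\ge2}X^{\w{iiu}}_t\Big)\dd t+\sum_{i\ge2}X^{\w{iu}}_t\,\dd W^i_t,\qquad X_0^{\w u}=\bl^{\w u}.
\]
\item If $\br{\bl}{\sig}$ vanishes up to an almost surely positive stopping time, then $\bl=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\bl^{\w v}$ by $T^{\|\w v\|/2}\bl^{\w v}$, we may take $T=1$. Put $A=56^2$ and $F_{m,k}(t)=\br{\bl_{m,k}}{\sig_t}$.

\emph{Step 1: separating time from noise.} Consider the random polynomials
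\begin{equation}\label{eq:qn}
q_n(s)=\sum_{m+k=n}s^{2m+k}F_{m,k}(1),
\end{equation}
of degree at most $2n$. For fixed $s$, the sequence $(q_n(s))_n$ has the law of $(\br{\bl_n}{\sig_{s^2}})_n$. By Fubini's theorem, almost surely $q_n(s)\to0$ for almost every $s\in[0,1]$. So for large $n$, $|q_n|\le1$ on at least half of $[0,1]$. Lemma~\ref{lem:remez} gives $|F_{m,k}(1)|\le A^{m+k}$ for all but finitely many $(m,k)$.

By scaling, for each $t\le1$, almost surely $|F_{m,k}(t)|\le(A\sqrt t)^{m+k}$ for all but finitely many $(m,k)$. Let $c=(32A^4)^{-1}$, so that $A\sqrt{2c}=(4A)^{-1}$. The sets
\[
B_N=\big\{(t,\omega):t\le2c,\ |F_{m,k}(t)|>(4A)^{-(m+k)}\text{ for some }m+k\ge N\big\}
\]
then satisfy $(\dd t\otimes\P)(B_N)\to0$.

\emph{Step 2: a maximal inequality.} Fix $j$, and take $N'\ge N$ with $2^N\pi_jc^{j/2}>1$. Let $\tau$ be the first time at which
\[
\max_{\|\w u\|=j}|\br{\bl_{m,k}|_{\w u}}{\sig_t}|\ge2^{-(m+k)}
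\]
for some pair with $N\le m+k\le N'$. On $\{\tau\le c\}$, choose such a pair in an $\mathcal F_\tau$-measurable way, and put $n=m+k$. Let $\sig'$ be an independent copy of $\sig$, and set
\[
p(s)=\sum_{\w u}s^{\|\w u\|}\br{\bl_{m,k}|_{\w u}}{\sig_\tau}\,\sig_1'^{\,\w u}.
\]
This polynomial has degree at most $2n$. By Chen's identity, the strong Markov property and \eqref{eq:scaling}, $p(s)$ and $F_{m,k}(\tau+s^2)$ have the same conditional law given $\mathcal F_\tau$, for each $s>0$.

By Lemma~\ref{lem:indep}, the coefficient of $s^j$ satisfies $|p_j|\ge\pi_j2^{-n}$ with conditional probability at least $\pi_j$. On this event, $|p|>(4A)^{-n}$ on at least half of $[0,\sqrt c]$. Otherwise Lemma~\ref{lem:remez} would give $\pi_j2^{-n}c^{j/2}\le4^{-n}$, against the choice of $N$. The image of such a set under $s\mapsto s^2$ has measure at least $c/4$. Therefore
\[
(\dd t\otimes\P)(B_N)\ge\tfrac14c\,\pi_j\,\P(\tau\le c).
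\]
Letting $N'\to\infty$ and then $N\to\infty$ proves (i).

\emph{Step 3.} By (i), the series defining each $X^{\w u}$ converges uniformly on $[0,c]$. Passing to the limit in \eqref{eq:ito} gives (ii). Suppose that $X^{\w u}$ vanishes up to a positive stopping time. By (ii), so do $X^{\w{iu}}$ for $i\ge2$, hence $X^{\w{iiu}}$, and hence $X^{\w{1u}}$. Under the hypothesis of (iii), induction gives $\bl^{\w u}=X^{\w u}_0=0$ for every $\w u$.
\end{proof}

\begin{remark}
If the series converges at all times, the conclusions hold at all times. The additional hypotheses in the It\^o formula of \cite[Theorem 3.3]{AGH} are then automatic for Brownian motion. For finite $T$, we do not know whether (ii) holds on all of $[0,T)$. Part (ii) also identifies $\bl^{\w u}$ as an iterated Stratonovich derivative of $X$ at time zero, as anticipated in \cite{AGH}.
\end{remark}

\subsection{Cauchy estimates}

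\begin{theorem}\label{thm:cauchy}
Suppose that $\br{\bl_n}{\sig_t}\to0$ in probability for almost every $t\in[0,T]$. There is $r>0$ such that, for every $\varepsilon>0$ and some $C_\varepsilon<\infty$,
\begin{equation}\label{eq:cauchy}
|\bl^{\w v}|\le C_\varepsilon\,(m+k)!\;r^{-m}\varepsilon^{k}
\end{equation}
for all words $\w v$ with $m$ letters $\w1$ and $k$ other letters.
\end{theorem}

\begin{proof}
Take $T=1$. The polynomials \eqref{eq:qn} satisfy $\int_0^1\P(|q_n(s)|>1)\,\dd s\to0$. By Markov's inequality and Lemma~\ref{lem:remez},
\[
\eta_n:=\P\Big(\max_{m+k=n}|F_{m,k}(1)|>A^n\Big)\longrightarrow0 .
\]
Fix $L\ge1$, and let $n=m+k$ be so large that $e^{L^2/2}\eta_n^{1/2}\le1/2$.

Let $h$ be a real piecewise linear path on $[0,1]$ with $h_0=0$ and $|\dot h|\le1$. When $W$ is replaced by $W+yh$, the variable $F_{m,k}(1)$ becomes a random polynomial in $y$ of degree at most $k$. Its coefficient of $y^k$ is the deterministic number $Q(h)=\br{\bl_{m,k}}{S((t,h_t)_{t\le1})}$. For each $y\in[0,L]$, the Cameron--Martin formula and the Cauchy--Schwarz inequality show that this polynomial exceeds $A^n$ in modulus with probability at most $1/2$. For some $\omega$ it is thus bounded by $A^n$ on half of $[0,L]$. Lemma~\ref{lem:remez} yields
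\begin{equation}\label{eq:Q}
|Q(h)|\le A^n(56/L)^k .
\end{equation}

Now let $\w v=\w{i_1\cdots i_n}$ have $m$ letters $\w 1$. For $\epsilon\in\{\pm1\}^n$, let $\gamma^\epsilon$ be the polygonal path with successive increments $\frac1{2n}e_1+\frac{\epsilon_j}{4n}e_{i_j}$, $j\le n$. Its time component increases, by less than $1$ in total. Dilating that component to total length $1$ gives a path $(t,h_t)$ with $|\dot h|\le1$. By homogeneity in time, $|\br{\bl_{m,k}}{S(\gamma^\epsilon)}|$ obeys the bound \eqref{eq:Q}.

As a polynomial in $\epsilon$, the quantity $\br{\bl_{m,k}}{S(\gamma^\epsilon)}$ has total degree at most $n$. The only monomial that is odd in every variable is therefore $\epsilon_1\cdots\epsilon_n$, and its coefficient is $(4n)^{-n}\bl^{\w v}$. Averaging against $\epsilon_1\cdots\epsilon_n$ gives
\[
|\bl^{\w v}|\le(4nA)^n(56/L)^k\le n!\,(4eA)^m(224eA/L)^k .
\]
Take $r=(4eA)^{-1}$ and $L$ large. The finitely many shorter words are absorbed in $C_\varepsilon$.
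\end{proof}

We use \eqref{eq:cauchy} in the following way. For a path $\gamma$ of bounded variation in $\C^d$,
\[
\sum_{\w v}|\bl^{\w v}S^{\w v}(\gamma)|\le C_\varepsilon\sum_{n\ge0}\Big(r^{-1}\operatorname{Var}\gamma^1+\varepsilon\sum_{i\ge2}\operatorname{Var}\gamma^i\Big)^n .
\]
So $\br{\bl}{S(\gamma)}$ converges absolutely whenever $\operatorname{Var}\gamma^1<r$, \emph{with no restriction on the other components}. The convergence is uniform over paths of bounded length with $\operatorname{Var}\gamma^1\le r'<r$. The same holds for every projection $\bl|_{\w u}$.

\section{Signature representations of nonlinear Volterra equations}\label{sec:main}

In Sections~\ref{sec:strong} and \ref{sec:weak}, the process is scalar and $K$ is real-analytic on $[0,T]$ with $K(0)\ne0$. We normalise $K(0)=1$. We call $K$ \emph{admissible} if it is the Laplace transform of a probability measure with compact support in $[0,\infty)$. Up to normalisation, these are the kernels of \cite[Theorem 4.2]{AGH}.

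\subsection{Series in the driving Brownian motion}\label{sec:strong}

Here $d=2$, the functions $b,\sigma:\R\to\R$ are continuous with $\sigma(x_0)\ne0$, and $X$ is a continuous solution of \eqref{eq:sve} on $[0,T]$.

\begin{theorem}\label{thm:memory}
Assume that $K$ is not of the form $e^{\lambda t}$. If $X$ is a signature series on $[0,T]$, then $b$ and $\sigma$ are affine near $x_0$, and the series is $\lvol$.
\end{theorem}

The converse, for affine coefficients and admissible kernels, is \cite[Theorem 4.2]{AGH}.

\begin{theorem}\label{thm:markov}
Assume that $K(t)=e^{\lambda t}$. Then $X$ is a signature series on $[0,T]$ if and only if $X=\Phi(U)$ on $[0,T]$, where $\Phi$ is entire and
\[
\dd U_t=(a_1+b_1U_t)\,\dd t+(a_2+b_2U_t)\,\dd W_t,\qquad U_0\in\R,
\]
for some real constants $a_1,b_1,a_2,b_2$.
\end{theorem}

\begin{proof}
Both theorems are proved in Section~\ref{sec:proofstrong}.
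\end{proof}

\begin{remark}\label{rem:prob}
For analytic coefficients, the proofs use only that $\lvol$ satisfies \eqref{eq:cauchy}. Outside the listed cases, there is thus no interval $[0,T]$ on which the formal series converges even in probability. For $K\equiv1$, the proof also shows that \eqref{eq:cauchy} forces the solution $\phi$ of $\phi'=\sigma(\phi)$, $\phi(0)=x_0$, and the function $\beta=\tilde b(\phi)/\phi'$ to be entire.
\end{remark}

\subsection{Series in an arbitrary Brownian motion}\label{sec:weak}

Consider a scalar polynomial Volterra equation in the sense of \cite{ACPPS},
\begin{equation}\label{eq:poly}
X_t=x_0+\int_0^tK(t-s)\Big(b(X_s)\,\dd s+\sqrt{a(X_s)}\,\dd B_s\Big),
\end{equation}
where $b$ is affine, $a$ is a polynomial of degree at most two, and $a(x_0)>0$. We say that \eqref{eq:poly} is \emph{weakly represented} if, for some $d$ and $T$, a signature series of $W=(W^2,\dots,W^d)$ solves it on $[0,T]$ for some Brownian motion $B$ of the filtration of $W$. Let $J$ be the component of $\{a>0\}$ that contains $x_0$.

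\begin{theorem}\label{thm:weak}
Let $K$ be admissible. Equation \eqref{eq:poly} is weakly represented if and only if one of the following holds.
\begin{enumerate}
\item $a\ge0$ on $\R$.
\item $K(t)=e^{\lambda t}$, and every finite endpoint $x_*$ of $J$ is a simple zero of $a$ at which
\begin{equation}\label{eq:dim}
\dim(x_*):=\frac{4\big(b(x_*)+\lambda(x_*-x_0)\big)}{a'(x_*)}
\end{equation}
is a positive integer.
\end{enumerate}
In both cases there is a representation valid at all times.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofweak}.
\end{proof}

In particular, Volterra square-root and Jacobi processes with an admissible, non-exponential kernel are never weakly represented. This includes the multifactor Heston variance with two or more distinct mean reversions.

\subsection{Summation of the formal series}

We return to the system \eqref{eq:system}. Let $b,\sigma_i$ be real-analytic on an open set $\mathcal O\subset\R^N$ containing $x_0$. Suppose first that $K$ is real-analytic on $[0,T]$. Multiplying the Stratonovich driver $(t,W)$ by $z\in[0,1]$ leads to
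\begin{equation}\label{eq:dilated}
X^z_t=x_0+\int_0^tK(z(t-s))\Big(\big(z\tilde b+z^2(b-\tilde b)\big)(X^z_s)\,\dd s+z\sum_{i\ge2}\sigma_i(X^z_s)\,\dd W^i_s\Big),
\end{equation}
so that $X^1=X$. Let $\Omega_T$ be the event that the solutions $X^z$, for rational $z\in[0,1]$, remain in a common compact subset of $\mathcal O$ up to time $T$.

For a kernel that is analytic only on $(0,T]$, we let the coefficients depend on $t>0$. Define finite tensors $\bl_{t,n}$ by solving recursively, for the formal series $\bl=\sum_nz^n\bl_{t,n}$,
\begin{equation}\label{eq:algsing}
\bl=x_0\ew+z\Big(b\sh(\bl)\w1+\sum_{i\ge2}\big[\sigma_i\sh(\bl)\w i-\tfrac12\sigma_i\sh(\bl)|_{\w i}\w1\big]\Big)\sum_{j\ge0}z^jK^{(j)}(t-zt)\w1^{\otimes j}.
\end{equation}

\begin{theorem}\label{thm:sum}
\begin{enumerate}
\item Let $K$ be real-analytic on $[0,T]$. Almost surely on $\Omega_T$,
\begin{equation}\label{eq:ML}
X_t=\lim_{\delta\downarrow0}\sum_{n\ge0}\frac{\br{\lvol_n}{\sig_t}}{\Gamma(1+\delta n)},
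\end{equation}
where the series and the limit converge uniformly in $t\le T$. If $\mathcal O=\R^N$ and $b,\sigma_i,D\sigma_i\,\sigma_i$ are Lipschitz, then $\P(\Omega_T)=1$.
\item Let $K\in L^2(0,T)$ be real-analytic on $(0,T]$, let $\mathcal O=\R^N$, and let $b,\sigma_i$ be Lipschitz. For each $t\in(0,T]$,
\[
X_t=\lim_{z\uparrow1}\ \lim_{\delta\downarrow0}\sum_{n\ge0}\frac{z^n\br{\bl_{t,n}}{\sig_t}}{\Gamma(1+\delta n)}.
\]
The inner limit is almost sure and the outer limit is in $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofsum}.
\end{proof}

Part (ii) covers the fractional kernel $t^{H-1/2}$ for every $H\in(0,1)$. For $b=0$ and $\sigma=1$, its terms are those of the Gaussian expansion in \cite[Theorem 4.5]{AGH}.

\begin{example}[The square-root process]\label{ex:cir}
For \eqref{eq:cir}, Remark~\ref{rem:prob} applies with
\[
\phi(y)=\big(\sqrt{V_0}+\eta y/2\big)^2,\qquad\beta(y)=\frac{\kappa\theta-\eta^2/4-\kappa\phi(y)}{\eta(\sqrt{V_0}+\eta y/2)} .
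\]
The function $\beta$ has a pole unless $4\kappa\theta=\eta^2$, so the formal series diverges in all other cases. If $4\kappa\theta=\eta^2$, the series sums to $U^2$, where $\dd U=-\frac\kappa2U\dd t+\frac\eta2\dd W$ and $U_0=\sqrt{V_0}$. This fails to solve \eqref{eq:cir} when $U<0$, which happens with positive probability before any $T$. Hence $V$ is never a signature series of $W$. By Theorem~\ref{thm:weak}, it is weakly represented exactly when $4\kappa\theta/\eta^2$ is an integer.

Finally, assume $2\kappa\theta\ge\eta^2$. The square roots $Y^z$ of the solutions of \eqref{eq:dilated} satisfy
\[
\dd Y^z=z\Big(\frac{\alpha}{Y^z}-\frac\kappa2Y^z\Big)\dd t+\frac{z\eta}2\dd W,\qquad\alpha=\frac{\kappa\theta}2-\frac{\eta^2}8>0 .
\]
The drift points towards $y_*=\sqrt{2\alpha/\kappa}$. Thus $Y^z$ stays within $z\eta\sup_{t\le T}|W_t|$ of the interval with endpoints $\sqrt{V_0}$ and $y_*$. Comparing the equations of $Y^z/z$ and $Y^1$ also gives $Y^z\ge zY^1>0$. These two bounds show that $\P(\Omega_T)=1$. So \eqref{eq:ML} represents $V$ exactly.
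\end{example}

\section{Proof of Theorems \ref{thm:memory} and \ref{thm:markov}}\label{sec:proofstrong}

In this section and the next we translate so that $x_0=0$. Let $R$ solve $R+K'*R=K'$. Then $R$ is analytic at $0$ and $K=1+R*K$. Put
\[
\lambda=K'(0)=R(0),\qquad M=R',\qquad\w M=\sum_{j\ge0}M^{(j)}(0)\w1^{\otimes j}.
\]
The function $M$ vanishes near $0$ if and only if $K(t)=e^{\lambda t}$. If $X=K*\dd Z$, the stochastic Fubini theorem gives $X=Z+R*X$, that is,
\begin{equation}\label{eq:delay}
\dd X_t=\dd Z_t+\big(\lambda X_t+(M*X)_t\big)\dd t .
\end{equation}

\subsection{From the stochastic equation to the algebraic one}

Say that $\bphi$ \emph{converges normally} on $[0,T_0]$ if $\sum_{m,k}\sup_{t\le T_0}|\br{\bphi_{m,k}}{\sig_t}|<\infty$ a.s. Such series form a shuffle algebra. For $T_0=cT$ it contains every projection of every $\bl\in\CT$, by Theorem~\ref{thm:abel}.

\begin{lemma}\label{lem:transfer}
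Let $\bl,\bphi$ converge normally on $[0,T_0]$, with $\bl^\ew=0$ and $\bl^{\w i}\ne0$ for some $i\ge2$. Put $X=\br{\bl}{\sig}$. Suppose that $g$ is continuous, $\epsilon\in\{0,1\}$, and
\[
\br{\bphi}{\sig_t}=g(X_t)+\epsilon\,(M*X)_t,\qquad t\le T_0 .
\]
Then $g$ is analytic at $0$, and $\bphi=g\sh(\bl)+\epsilon\,\bl\w1\w M$.
\end{lemma}

\begin{proof}
For complex $s$ and $u\in[0,1]$, set
\[
X(s,u)=\sum_{m,k}s^{2m+k}\br{\bl_{m,k}}{\sig_u},\qquad P(s)=\sum_{m,k}s^{2m+k}\br{\bphi_{m,k}}{\sig_1}.
\]
By \eqref{eq:scaling}, both series a.s.\ converge uniformly for $|s|\le\sqrt{T_0}$. For real $s\neq0$ in this range, $(X(s,\cdot),P(s))$ has the law of $(X_{s^2\cdot},\br{\bphi}{\sig_{s^2}})$. Hence, almost surely,
\[
g(X(s,1))=P(s)-\epsilon s^2\int_0^1M(s^2(1-u))X(s,u)\,\dd u
\]
for all small rational $s$, and by continuity for all small real $s$.

The right-hand side is analytic at $s=0$, and $\partial_sX(0,1)=\sum_{i\ge2}\bl^{\w i}W^i_1\ne0$ a.s. So $g$ is analytic at $0$. Now compare the coefficients of $s^j$, using the shuffle identity and \eqref{eq:conv}. The part of weight $j$ of $\bphi-g\sh(\bl)-\epsilon\bl\w1\w M$ vanishes on $\sig_1$. It is zero by Lemma~\ref{lem:indep}.
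\end{proof}

Assume that the solution of \eqref{eq:sve} is a signature series with coefficients $\bl$. Comparing Theorem~\ref{thm:abel}(ii) with \eqref{eq:delay}, we find on $[0,cT]$
\[
\br{\bl|_{\w2}}{\sig}=\sigma(X),\qquad\br{\bl|_{\w1}+\tfrac12\bl|_{\w{22}}}{\sig}=b(X)+\lambda X+M*X .
\]
In particular $\bl^{\w2}=\sigma(0)\ne0$. By Lemma~\ref{lem:transfer}, $b$ and $\sigma$ are analytic at $0$ and $\bl|_{\w2}=\sigma\sh(\bl)$. The derivation property gives $\bl|_{\w{22}}=(\sigma'\sigma)\sh(\bl)$. With $\mu(x)=\tilde b(x)+\lambda x$, we obtain
\begin{equation}\label{eq:alg2}
\bl^\ew=0,\qquad\bl|_{\w2}=\sigma\sh(\bl),\qquad\bl|_{\w1}=\mu\sh(\bl)+\bl\w1\w M .
\end{equation}
The identity $K=1+R*K$ reads $\w K=(\ew-(\lambda\ew+\w1\w M)\w1)^{-1}$. So \eqref{eq:alg2} is equivalent to \eqref{eq:alg}, and $\bl=\lvol$.

To derive the form of the coefficients, we use only \eqref{eq:alg2} and \eqref{eq:cauchy}. Decrease $r$ so that $M$ is holomorphic near $\{|t|\le r\}$. Write $f(\gamma)=\br{\bl}{S(\gamma)}$ for complex paths with $\operatorname{Var}\gamma^1<r$. If the total length of $\gamma$ is small, \eqref{eq:alg2} shows that $x_\theta=f(\gamma|_{[0,\theta]})$ is the unique solution of
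\begin{equation}\label{eq:control}
\dd x_\theta=\Big(\mu(x_\theta)+\int_0^\theta M(\gamma^1_\theta-\gamma^1_{u})\,x_{u}\,\dd\gamma^1_{u}\Big)\dd\gamma^1_\theta+\sigma(x_\theta)\,\dd\gamma^2_\theta,\qquad x_0=0 .
\end{equation}
Let $\mathsf T_\tau$ and $\mathsf N_z$ be the segments with increments $\tau e_1$ and $ze_2$. We denote concatenation of paths by juxtaposition. The function $\phi(z)=f(\mathsf N_z)$ is entire and non-constant, and $\phi'=\sigma(\phi)$ near $0$.

\subsection{A growth lemma}

\begin{lemma}\label{lem:growth}
Let $g$ be entire and $\rho,C>0$. Suppose that for each $z$ in a dense subset of $\C$ there is a function $x$, holomorphic near $\{|\tau|\le\rho\}$, with $x(0)=z$ and
\[
|x'(\tau)-g(x(\tau))|\le C\max_{|u|\le|\tau|}|x(u)|,\qquad|\tau|\le\rho .
\]
Then $g$ is affine.
\end{lemma}

\begin{proof}
Suppose not. By Cauchy's estimates, $\max_{|w|=L}|g(w)|\ge c_0L^2$ for some $c_0>0$ and all $L\ge1$. Take $z$ in the dense set with $|z|\ge1$, and put $m(t)=\max_{|\tau|\le t}|x(\tau)|$. The constants below do not depend on $z$.

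Let $0<t<t+2e\le\rho$. On $\{|\tau|\le t+e\}$, Cauchy's estimate for $x'$ gives $|g(x)|\le G:=C_1m(t+2e)/e$. Choose $w_0$ with $|g(w_0)|>2G$ and $|w_0|\le C_2\sqrt G$. The component of $\{|g|>2G\}$ containing $w_0$ is unbounded, by the maximum principle. Its closure is omitted by $x$ on that disc. So $x$ maps the disc into a simply connected domain that does not contain $w_0$. Subordination to the Riemann map and Koebe's one-quarter and growth theorems \cite[Chapter 2]{Du} give
\[
m(t)\le|z|+4|z-w_0|\,\rho^2e^{-2}\le C_3e^{-2}\Big(|z|+\sqrt{m(t+2e)/e}\Big).
\]
For $m_j=m(\rho-2^{-j}\rho)$, $j\ge1$, it follows that
\[
m_j\le C_48^j\big(|z|+\sqrt{m_{j+1}}\big)\le\tfrac1{100}m_{j+1}+C_564^j|z| .
\]
The sequence $(m_j)$ is bounded, so iteration yields $m_1\le C_6|z|$. Hence $|g(z)|\le|x'(0)|+C|z|\le C_7|z|$. By density and Liouville's theorem $g$ is affine, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:memory}}

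\emph{Step 1: storing a value in the memory.} Since $M\not\equiv0$, we can choose a small $t_0>0$ such that
\[
G(u):=\int_0^{t_0}M(u+s)\,\dd s\quad\text{satisfies}\quad G(0)\ne0 .
\]
Fix $\rho>0$ with $t_0+2\rho<r$. Let $Z$ be the discrete set of zeros of $\phi'$. The function $\chi(z)=\br{\bl|_{\w1}}{S(\mathsf N_z)}$ is entire and equals $\mu(\phi(z))$ near $0$. For $z\notin Z$, let $\mathsf H_z$ be the path $(s,h_z(s))_{s\le t_0}$ with
\[
h_z'(s)=-\frac{1}{\phi'(z)}\Big(\chi(z)+\phi(z)\int_0^sM(u)\,\dd u\Big).
\]
By Theorem~\ref{thm:cauchy}, the function
\[
F(z,\tau,h)=f(\mathsf N_z\,\mathsf H_z\,\mathsf N_{-z}\,\mathsf T_\tau\,\mathsf N_h)
\]
is holomorphic on $(\C\setminus Z)\times\{|\tau|<2\rho\}\times\C$.

For small arguments we can compute $F$ from \eqref{eq:control}. The segment $\mathsf N_z$ moves the state to $\xi=\phi(z)$. The path $\mathsf H_z$ holds it there for a time $t_0$, and $\mathsf N_{-z}$ brings it back to $0$. Along $\mathsf T_\tau$ the state is the solution $x(\tau;\xi)$ of
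\begin{equation}\label{eq:stored}
x'=\mu(x)+\xi\,G+M*x,\qquad x(0)=0 .
\end{equation}
Thus $F=\Phi_h(x(\tau;\phi(z)))$, where $\Phi_h(x)=\phi(\phi^{-1}(x)+h)$ is the flow of $\sigma$. Note that $\Phi_h$ is a holomorphic germ at $0$ for every $h\in\C$.

\emph{Step 2: a criterion for a germ to be entire.} By induction on $l$ in \eqref{eq:stored},
\[
x(\tau;\xi)=G(0)\,\xi\tau+\text{terms in }\xi^i\tau^l\text{ with }i<l .
\]
Let $g$ be a holomorphic germ at $0$. The coefficient $p_l(\xi)$ of $\tau^l$ in $g(x(\tau;\xi))$ is therefore a polynomial of degree at most $l$. Its coefficient of $\xi^l$ is $G(0)^lg^{(l)}(0)/l!$.

Suppose that $g(x(\tau;\phi(z)))$ extends holomorphically to $(\C\setminus Z)\times\{|\tau|<2\rho\}$. By continuation in $z$, its Taylor coefficients in $\tau$ are $p_l(\phi(z))$. Hence $|p_l\circ\phi|\le C_{\mathcal K}\rho^{-l}$ on each compact set $\mathcal K\subset\C\setminus Z$. By Picard's theorem, $\phi(\C\setminus Z)$ has countable complement. As $\phi$ is an open map, there are arbitrarily large $L$ for which the circle $|\xi|=L$ lies in $\phi(\mathcal K)$ for some such $\mathcal K$. Cauchy's estimate on this circle gives
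\[
|g^{(l)}(0)|/l!\le C_{\mathcal K}\,(|G(0)|\rho L)^{-l}.
\]
So $g$ is entire.

\emph{Step 3: $\sigma$ is affine.} Apply Step 2 to $g=\Phi_h$, for which the extension is $F(\cdot,\cdot,h)$. The bounds are locally uniform in $h$, so $\Phi_h(x)$ is entire in $(x,h)$. The relations $\Phi_0=\mathrm{id}$ and $\Phi_h\circ\Phi_{h'}=\Phi_{h+h'}$ hold near the origin, hence everywhere. Each $\Phi_h$ is thus an automorphism of $\C$, so it is affine. Therefore $\sigma=\partial_h\Phi_h|_{h=0}$ is affine.

\emph{Step 4: $b$ is affine.} By \eqref{eq:stored},
\[
\mu(x(\tau;\phi(z)))=\partial_\tau F(z,\tau,0)-\phi(z)G(\tau)-\int_0^\tau M(\tau-u)F(z,u,0)\,\dd u .
\]
Step 2 shows that $\mu$ is entire. Now $x(\tau)=f(\mathsf N_z\mathsf T_\tau)$ is holomorphic for $z\in\C$ and $|\tau|<r$. By continuation from small arguments, it satisfies $x'=\mu(x)+M*x$ and $x(0)=\phi(z)$. The range of $\phi$ is dense, so $\mu$ is affine by Lemma~\ref{lem:growth}. Hence so is $b=\mu-\lambda x+\frac12\sigma'\sigma$. \qed

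\subsection{Proof of Theorem \ref{thm:markov}}

\emph{Sufficiency.} By \cite[Theorem 4.2]{AGH}, $U=\br{\bl^U}{\sig}$ with absolute convergence at all times. The quantity $\sum_n|\br{\bphi_n}{\sig_t}|$ is submultiplicative in $\bphi$ for the shuffle product. Since $\Phi$ is entire, the series $\Phi\sh(\bl^U)$ converges absolutely, with sum $\Phi(U)$.

\emph{Necessity.} Here $M=0$. Put $\beta=\mu(\phi)/\phi'$ and $D=\{|\tau|<r\}$. The function
\[
\Psi(z,\tau,h)=f(\mathsf N_z\mathsf T_\tau\mathsf N_h)
\]
is holomorphic on $\C\times D\times\C$. For small arguments, \eqref{eq:control} gives
\begin{equation}\label{eq:Psi}
\Psi(z,\tau,h)=\phi(y(\tau)+h),\qquad y'=\beta(y),\quad y(0)=z .
\end{equation}
In particular $\partial_\tau\Psi(z,0,h)=\beta(z)\phi'(z+h)$. For any given $z$ we can choose $h$ with $\phi'(z+h)\ne0$, so $\beta$ extends to an entire function. The Taylor coefficients in $\tau$ of both sides of \eqref{eq:Psi} are then entire in $(z,h)$. Thus \eqref{eq:Psi} holds for all $z$ and $h$ when $\tau$ is small.

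Fix $z$. For a suitable $h$, the quotient $\omega=\partial_\tau\Psi/\partial_h\Psi$ is a meromorphic function on $D$ that extends $y'$. So $y$ continues along every path in $D$ that avoids the poles of $\omega$, and \eqref{eq:Psi} holds for every branch.

\emph{Case 1: $\omega$ has no pole, for any $z$.} Lemma~\ref{lem:growth} shows that $\beta$ is affine. Take $\Phi=\phi$, and let $\dd U=\beta(U)\dd t+\dd W$ with $U_0=0$.

\emph{Case 2: for some $z$, $\omega$ has a pole $\tau_0$, with residue $\nu$.} The pole is simple. Indeed, suppose its order is $p+1\ge2$. As $\tau$ runs once round a small circle about $\tau_0$, the point $y(\tau)$ winds $p$ times near a large circle, and is displaced by $2\pi\mathrm i\nu$. Close this curve by a segment. By \eqref{eq:Psi}, $\phi$ is bounded on the closed curve, uniformly as the small circle shrinks. By the maximum principle $\phi$ would be bounded, which is false.

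So $\nu\ne0$. Continuing \eqref{eq:Psi} round $\tau_0$ shows that $\phi$ and $\beta$ have period $2\pi\mathrm i\nu$. Write
\begin{equation}\label{eq:periodic}
\phi(y)=\Phi(e^{y/\nu}),\qquad\beta(y)=\nu e^{-y/\nu}g(e^{y/\nu}),
\end{equation}
with $\Phi,g$ holomorphic on $\C\setminus\{0\}$. The function $w=e^{y/\nu}$ is holomorphic near $\tau_0$, with a simple zero there. Since $\Phi(w)=\Psi(z,\tau,0)$ and $g(w)=w'$, both $\Phi$ and $g$ are entire, and $g(0)\ne0$.

Consider any other pole, for any $z$, with residue $\nu'$. The ratio $\nu'/\nu$ is real, because a non-constant entire function is not doubly periodic. It is positive, because otherwise \eqref{eq:periodic} would make $\phi$ bounded on two half-planes covering $\C$. Comparing the two expressions \eqref{eq:periodic} for $\beta(-\nu t)$ as $t\to+\infty$ then gives $\nu'=\nu$.

Consequently, for every $z$, the function $w=e^{y/\nu}$ is holomorphic on $D$, with $w'=g(w)$ and $w(0)=e^{z/\nu}$. By Lemma~\ref{lem:growth}, $g$ is affine. Since $\beta$ is real on $\R$ and $\beta''/\beta'=-1/\nu$, the number $\nu$ and the coefficients of $g$ are real. Let $\dd U=g(U)\dd t+\nu^{-1}U\circ\dd W$ with $U_0=1$.

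In both cases, $\Phi(U)$ solves $\dd X=\mu(X)\dd t+\sigma(X)\circ\dd W$ up to a positive stopping time. The coefficients are Lipschitz near $0$, so $X=\Phi(U)$ up to a positive stopping time. Both processes are signature series. By Theorem~\ref{thm:abel}(iii) their coefficients agree, and hence $X=\Phi(U)$ on $[0,T]$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:proofweak}

\subsection{Necessity}

Assume that \eqref{eq:poly} is weakly represented by $\bl$ and that $a$ takes negative values. Then $J$ has a finite endpoint, and every finite endpoint $x_*$ is a simple zero of $a$. After a reflection, we may assume that $x_*$ is the left endpoint.

Compare drifts and quadratic variations in Theorem~\ref{thm:abel}(ii) and \eqref{eq:delay}. Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:eikonal}
\sum_{i\ge2}\bl|_{\w i}\shuffle\bl|_{\w i}=a\sh(\bl),\qquad\bl|_{\w1}+\tfrac12\sum_{i\ge2}\bl|_{\w{ii}}=b\sh(\bl)+\lambda\bl+\bl\w1\w M .
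\end{equation}
Write $f_{\w u}(\gamma)=\br{\bl|_{\w u}}{S(\gamma)}$ and $f=f_\ew$. Since $a$ and $b$ are polynomials, Theorem~\ref{thm:cauchy} allows us to evaluate \eqref{eq:eikonal} and its projections on all real paths with $\operatorname{Var}\gamma^1<r$, for a small $r>0$. In particular $\sum_{i\ge2}f_{\w i}^2=a(f)$. So $a(f)\ge0$, and by continuity along the path $f$ takes its values in $\overline J$.

\emph{Step 1: reaching the boundary without using time.} Fix a short real path $\gamma_0$, so that $f(\gamma_0)\in J$. Let $v(L)$ be the minimum of $f(\gamma_0\zeta)$ over real paths $\zeta$ of length at most $L$ with constant time component. The minimum is attained. Indeed, these paths form a compact set for the uniform topology once parametrised at constant speed or less, signature coordinates are continuous on it, and the series converges uniformly.

Append to a minimiser a short segment in the direction $-(f_{\w i})_{i\ge2}$. This gives
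\[
v(L+e)\le v(L)-e\sqrt{a(v(L))}+o(e),\qquad e\downarrow0 .
\]
On $[x_*,f(\gamma_0)]$ we have $a(x)\ge4c_0^2(x-x_*)$ for some $c_0>0$. The non-increasing function $\sqrt{v-x_*}$ thus has derivative at most $-c_0$ almost everywhere where it is positive. By compactness there is a smallest $L_*\in(0,\infty)$ with $v(L_*)=x_*$, and
\begin{equation}\label{eq:rate}
v(L_*-e)-x_*\ge c_0^2e^2,\qquad0<e<L_* .
\end{equation}
Let $\gamma_*=\gamma_0\zeta$ be a minimiser for $L_*$. Then $f_{\w i}(\gamma_*)=0$ for all $i\ge2$.

\emph{Step 2: the Hessian is a projection.} Apply the derivation $|_{\w1}$ to the first identity in \eqref{eq:eikonal} and evaluate at $\gamma_*$. We get $a'(x_*)f_{\w1}(\gamma_*)=0$, so $f_{\w1}(\gamma_*)=0$. Applying instead two derivations with letters $j,k\ge2$ gives
\[
2\sum_{i\ge2}f_{\w{ji}}(\gamma_*)f_{\w{ki}}(\gamma_*)=a'(x_*)f_{\w{jk}}(\gamma_*).
\]
The matrix $\Pi=(2f_{\w{jk}}(\gamma_*)/a'(x_*))_{j,k\ge2}$ therefore satisfies $\Pi\Pi^\top=\Pi$. It is an orthogonal projection.

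Moreover $\Pi\ne0$. Along $\zeta$ we have $\dd f_{\w i}=\sum_{j\ge2}f_{\w{ji}}\,\dd\zeta^j$. If $\Pi=0$, then at arc length $e$ before the end of $\zeta$ we would have $a(f)=\sum_{i\geq2}f_{\w i}^2=o(e^2)$. This contradicts \eqref{eq:rate}.

\emph{Step 3: conclusion.} Put $\mathcal M(\gamma)=\br{\bl\w1\w M}{S(\gamma)}$. Every word of $\bl\w1\w M$ ends with $\w1$, so $\mathcal M(\gamma_*)=\mathcal M(\gamma_0)$. The second identity in \eqref{eq:eikonal}, evaluated at $\gamma_*$, becomes
\[
\frac{4\big(b(x_*)+\lambda x_*+\mathcal M(\gamma_0)\big)}{a'(x_*)}=\operatorname{rank}\Pi\in\{1,\dots,d-1\}.
\]
The trivial path $\gamma_0$ shows that \eqref{eq:dim} is a positive integer. Since the left-hand side is continuous in $\gamma_0$ and integer-valued, $\mathcal M(\gamma_0)=0$ for all short $\gamma_0$.

Choose $i\ge2$ with $\bl^{\w i}\ne0$, which is possible as $a(0)>0$. Let $\gamma_0$ be a short segment in the direction $e_i$ followed by $\mathsf T_\tau$, and let $x(\tau)=f(\gamma_0)$. Then $x$ is analytic, $x(0)\ne0$, and $M*x=0$ near $0$. Hence $M$ vanishes near $0$ and $K(t)=e^{\lambda t}$.

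\subsection{Sufficiency}

In case (i), $a$ is a sum of two squares of affine functions. The linear Volterra equation with these two diffusion coefficients is represented at all times, by \cite[Theorem 4.2 and Remark 4.6]{AGH}. Its solution solves \eqref{eq:poly} for a Brownian motion $B$ given by L\'evy's theorem.

In case (ii), $X$ is a diffusion with drift $b_*(x)=b(x)+\lambda(x-x_0)$. If $J=\R$ we are in case (i). Otherwise an affine change of variable leaves two possibilities.
\begin{itemize}
\item $J=(0,\infty)$, $a(x)=\eta^2x+\nu^2x^2$ and $b_*(x)=p\eta^2/4+qx$, with $p=\dim(0)$. Take $X=|U|^2$, where $U$ is $\R^p$-valued and
\[
\dd U=\big(\tfrac q2-\tfrac{\nu^2}8\big)U\,\dd t+\tfrac\eta2\,\dd W'+\tfrac\nu2U\,\dd W''
\]
for independent Brownian motions $W'$ in $\R^p$ and $W''$ in $\R$.
\item $J=(0,1)$, $a(x)=\eta^2x(1-x)$ and $b_*(x)=\frac{\eta^2}4(p-(p+q)x)$, with $p=\dim(0)$ and $q=\dim(1)$. Take $X=U_1^2+\dots+U_p^2$, where $U$ lies on the unit sphere of $\R^{p+q}$ and
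\[
\dd U=\tfrac\eta2\sum_{i<j}(e_ie_j^\top-e_je_i^\top)U\circ\dd W^{ij}.
\]
\end{itemize}
In each case we choose $U_0$ so that $X_0=x_0$, and It\^o's formula gives the required drift and quadratic variation. The process $U$ solves a linear system, so its formal coefficients grow at most exponentially in the length. By \cite[Section 3.4]{AGH}, the series converges absolutely at all times and solves that system. Taking shuffle squares represents $X$. \qed

\section{Proof of Theorem \ref{thm:sum}}\label{sec:proofsum}

Both parts follow from holomorphic dependence on a parameter. Let $I=[0,z_1]$. Let $k_z(u)$ be holomorphic near $I\times[0,T]$ and real for real arguments. Let $b_z,\sigma_{i,z}$ be polynomials in $z$ that vanish at $z=0$, with coefficients that are real-analytic on $\mathcal O$. Denote by $X^z$ the maximal solution of \eqref{eq:system} with data $k_z,b_z,\sigma_{i,z}$. Let $\Omega'$ be the event that the $X^z$, for rational $z\in I$, stay in a common compact subset of $\mathcal O$ up to time $T$.

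\begin{lemma}\label{lem:holo}
Almost surely on $\Omega'$, the map $z\mapsto X^z\in C([0,T];\R^N)$ has a version that extends holomorphically to a random neighbourhood of $I$. Its Taylor series at $0$ is the formal power series solution of the equation.
\end{lemma}

\begin{proof}
Fix a compact set $\mathcal K\subset\mathcal O$ with $x_0$ in its interior, a rational $z_0\in I$ and a small $\rho>0$. Let $\mathcal H$ be the Hilbert space of real power series $g=\sum_jg_j((z-z_0)/\rho)^j$ with
\[
\|g\|^2=\sum_j(1+j)^2g_j^2<\infty.
\]
We have $\sum_j|g_j|\le2\|g\|$, and Young's inequality gives $\|gg'\|\le4\|g\|\|g'\|$. The constants below do not depend on $z_0$ or $\rho$.

By Taylor expansion, there is $\varepsilon>0$ such that $\Delta\mapsto b_\cdot(x+\Delta)$ is well defined and Lipschitz on the ball $\|\Delta\|\le\varepsilon$ of $\mathcal H^N$, uniformly in $x\in\mathcal K$. Moreover
\[
\|b_\cdot(x+\Delta)-b_{z_0}(x)\|\le C(\rho+\|\Delta\|).
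\]
The same holds for $\sigma_{i,\cdot}$. Cauchy's estimates give $\|k_\cdot(u)-k_{z_0}(u)\|+\|\partial_uk_\cdot(u)-\partial_uk_{z_0}(u)\|\le C\rho$.

Let $\tau$ be the exit time of $X^{z_0}$ from the interior of $\mathcal K$, and let $\pi$ be the projection onto the ball of radius $\varepsilon$. Solve in $\mathcal H^N$ the Lipschitz equation
\[
\Delta=k_\cdot*\dd Z-k_{z_0}*\dd Z^0,\qquad\dd Z=1_{[0,\tau]}\Big(b_\cdot(X^{z_0}+\pi\Delta)\,\dd t+\sum_{i\ge2}\sigma_{i,\cdot}(X^{z_0}+\pi\Delta)\,\dd W^i\Big),
\]
where $Z^0$ is the same expression with $z=z_0$ and $\Delta=0$. Since $k*\dd Z=k(0)Z+k'*Z$, Doob's inequality and Gronwall's lemma give $\E\sup_{t\le T}\|\Delta_t\|^2\le C\rho^2$. So $\|\Delta\|<\varepsilon$ on $[0,T]$ outside an event of probability $C\rho^2$.

Until $\tau$ or the first time at which $\|\Delta\|=\varepsilon$, the process $X^{z_0}+\Delta(z)$ solves the equation of $X^z$, for each real $z$ with $|z-z_0|<\rho$. By uniqueness it equals $X^z$. For $z_0=0$, the coefficients of $\Delta$ satisfy the recursion that defines the formal solution.

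Cover $I$ by $O(1/\rho)$ such discs, one of them centred at $0$. Consider the event that all $X^z$ with rational $z$ stay in the interior of $\mathcal K$. On this event, outside a set of probability $O(\rho)$, all the local functions are defined up to time $T$. They agree at the rational points of overlapping discs, so they define one holomorphic function near $I$. Let $\rho\to0$, and then let $\mathcal K$ exhaust $\mathcal O$.
\end{proof}

We also need Mittag-Leffler's theorem \cite[Theorem 32]{Ha}: as $\delta\downarrow0$, the entire functions $E_\delta(w)=\sum_nw^n/\Gamma(1+\delta n)$ converge to $(1-w)^{-1}$, locally uniformly on $\C\setminus[1,\infty)$. Let $g$ be holomorphic near $[0,1]$, with values in a Banach space and Taylor coefficients $g_n$ at $0$. Integrating over a contour round $[0,1]$ gives
\begin{equation}\label{eq:MLcontour}
\sum_{n\ge0}\frac{g_n}{\Gamma(1+\delta n)}=\frac1{2\pi\mathrm i}\oint E_\delta(1/\zeta)\,g(\zeta)\,\frac{\dd\zeta}\zeta\longrightarrow g(1).
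\end{equation}

\emph{Proof of (i).} Apply Lemma~\ref{lem:holo} to \eqref{eq:dilated}, with $I=[0,1]$. In Stratonovich form, \eqref{eq:dilated} has kernel $K(z\,\cdot)$ and coefficients $z\tilde b$ and $z\sigma_i$. By \eqref{eq:conv} and \eqref{eq:alg}, its formal solution is $\sum_nz^n\br{\lvol_n}{\sig}$. So \eqref{eq:MLcontour} gives \eqref{eq:ML}.

In the Lipschitz case, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give $\E\sup_{t\le T}|X^z_t-X^{z'}_t|^2\le C|z-z'|^2$. By Kolmogorov's criterion the family has a version that is continuous in $z$. It is thus bounded, and $\P(\Omega_T)=1$.

\emph{Proof of (ii).} Fix $t$, and apply Lemma~\ref{lem:holo} on $[0,t]$ with $z_1<1$ and
\[
k_z(u)=K(t-zt+zu),\qquad b_z=zb,\qquad\sigma_{i,z}=z\sigma_i .
\]
As in (i), $\P(\Omega')=1$. For finite $\bphi$, the It\^o integral of $\br{\bphi}{\sig}$ against $W^i$ is $\br{\bphi\w i-\frac12\bphi|_{\w i}\w1}{\sig}$. Hence \eqref{eq:algsing} is the recursion for the formal solution. By \eqref{eq:MLcontour}, the inner limit in the statement is almost surely $X^z_t$.

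Finally, $zk_z\to K$ in $L^2(0,t)$ as $z\uparrow1$. This is clear for continuous $K$, and follows in general by density, since $\|k_z\|_{L^2(0,t)}^2\le z^{-1}\|K\|^2_{L^2(0,t)}$. The Gronwall estimate for Lipschitz Volterra equations, as in the proof of \cite[Corollary 4.3]{AGH}, gives
\[
\E|X^z_t-X_t|^2\le C\,\|zk_z-K\|_{L^2(0,t)}^2\longrightarrow0 .\tag*{\qedsymbol}
\]

\begin{thebibliography}{99}

\bibitem{AAS} E.~Abi Jaber, E.~Attal and D.~Sotnikov. Affine structure of the Brownian signature. arXiv:2606.29622, 2026.

\bibitem{ABPR} E.~Abi Jaber, D.~Bastide, R.~P\'echeul and C.~Rey. Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087, 2026.

\bibitem{ACPPS} E.~Abi Jaber, C.~Cuchiero, L.~Pelizzari, S.~Pulido and S.~Svaluto-Ferro. Polynomial Volterra processes. \emph{Electron. J. Probab.} 29, 2024.

\bibitem{AG} E.~Abi Jaber and L.-A.~G\'erard. Signature volatility models: pricing and hedging with Fourier. \emph{SIAM J. Financial Math.} 16, 2025.

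\bibitem{AGH} E.~Abi Jaber, L.-A.~G\'erard and Y.~Huang. Path-dependent processes from signatures. arXiv:2407.04956, 2024.

\bibitem{Az} R.~Azencott. Formule de Taylor stochastique et d\'eveloppement asymptotique d'int\'egrales de Feynman. In \emph{S\'eminaire de Probabilit\'es XVI, Suppl\'ement}, Lecture Notes in Math. 921. Springer, 1982.

\bibitem{BA} G.~Ben Arous. Flots et s\'eries de Taylor stochastiques. \emph{Probab. Theory Related Fields} 81:29--77, 1989.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{BJA} A.~Bourdon, B.~Jourdain and H.~Andr\`es. Linear independence properties of the signature components of time-augmented stochastic processes. arXiv:2601.10545, 2026.

\bibitem{CK} R.~Cont and A.~Khaledian. A stochastic Taylor expansion for functionals of continuous martingales. arXiv:2612.01315, 2026.

\bibitem{CHPP} C.~Cuchiero, P.~P.~Hager, J.~Pachschw\"oll and L.~Pelizzari. Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047, 2026.

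\bibitem{CST} C.~Cuchiero, S.~Svaluto-Ferro and J.~Teichmann. Signature SDEs from an affine and polynomial perspective. \emph{Electron. J. Probab.} 31:1--57, 2026.

\bibitem{DT} B.~Dupire and V.~Tissot-Daguette. Functional expansions. arXiv:2212.13628, 2022.

\bibitem{Du} P.~L.~Duren. \emph{Univalent Functions}. Springer, 1983.

\bibitem{Ha} G.~H.~Hardy. \emph{Divergent Series}. Clarendon Press, 1949.

\bibitem{Le} P.~Lelong. On a problem of M.~A.~Zorn. \emph{Proc. Amer. Math. Soc.} 2, 1951.

\bibitem{Wa} Q.-M.~Wang. Isoparametric functions on Riemannian manifolds I. \emph{Math. Ann.} 277:639--646, 1987.

\end{thebibliography}

\end{document}
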